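\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
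\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\0}{\boldsymbol{0}}

\title{Necessary and Sufficient Conditions for Stable Recovery of Block Sparse Signals by Block Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the block orthogonal matching pursuit (BOMP) algorithm applied to $\y=\A\x+\bv$, where $\x$ is block $K$-sparse, $\A$ has block restricted isometry constant $\delta_{K+1}\le\delta$, and $\|\bv\|_2\le\epsilon$. For every individual signal $\x$ and every $\delta$, we find the exact range of $\epsilon$ for which BOMP is guaranteed to identify the support. This replaces the all-purpose sufficient condition of Wen, Zhou, Liu, Lai and Tang by a weaker condition which is also necessary. It has three consequences. First, for every $K$ and every $\delta<1/\sqrt{K+1}$, we obtain the optimal requirement on the smallest nonzero block. It is strictly weaker than the later requirement of Li and Wen, and it closes the gap between the known sufficient and necessary conditions. Second, we obtain the optimal decay rate for block $\alpha$-strongly-decaying signals. It is strictly smaller than the rate of Wen et al.\ whenever $1/\sqrt{K+1}<\delta<\sqrt2/2$, and it is always below $(1-2\delta^2)^{-1/2}$. Finally, we characterize the signals for which the first $i$ selections are guaranteed to be correct. All the results include orthogonal matching pursuit as the case of block size one.
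\end{abstract}

\section{Introduction}

A basic task in compressed sensing is to reconstruct a sparse vector $\x\in\R^n$ from
\begin{equation}\label{e:model}
\y=\A\x+\bv,\qquad \|\bv\|_2\le\epsilon,
\end{equation}
where the sensing matrix $\A\in\R^{m\times n}$ is known and the noise $\bv$ is not. We work in the block setting of \cite{EldKB10,EldM09}. Thus $n=Ld$, the signal consists of blocks $\x[1],\dots,\x[L]\in\R^d$, and $\A$ is split accordingly into $\A[1],\dots,\A[L]\in\R^{m\times d}$. The support of $\x$ is $\Omega=\{i:\x[i]\ne\0\}$, and $\x$ is block $K$-sparse if $|\Omega|\le K$. For an index set $S$, the symbols $\x[S]$ and $\A[S]$ stand for the blocks indexed by $S$.

The block restricted isometry constant (block-RIC) $\delta_K$ of $\A$ \cite{CanT05,EldM09} is the least number such that
\[
(1-\delta_K)\|\z\|_2^2\le\|\A\z\|_2^2\le(1+\delta_K)\|\z\|_2^2
\]
for every block $K$-sparse $\z$. Algorithm~\ref{a:BOMP} describes block orthogonal matching pursuit (BOMP). For $d=1$ it is orthogonal matching pursuit (OMP).

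\begin{algorithm}[ht]
\caption{BOMP \cite{EldKB10,SwiAL09}}\label{a:BOMP}
Start with $k=0$, $\rr^0=\y$ and $S_0=\emptyset$. While the stopping criterion is not met, do:
\begin{algorithmic}[1]
\STATE Increase $k$ by one.
\STATE Choose an index $\ell_k$ maximizing $\|\A[\ell]^\top\rr^{k-1}\|_2$ over $1\le\ell\le L$.
\STATE Set $S_k=S_{k-1}\cup\{\ell_k\}$.
\STATE Let $\hat\x$ minimize $\|\y-\A\z\|_2$ over all $\z$ supported on $S_k$.
\STATE Set $\rr^k=\y-\A\hat\x$.
\end{algorithmic}
Return $S_k$ and $\hat\x$ (with $\hat\x=\0$ if $k=0$).
\end{algorithm}

In the absence of noise, Davenport and Wakin \cite{DavW10} proved that OMP recovers every $K$-sparse signal in $K$ iterations if $\delta_{K+1}<1/(3\sqrt K)$. The bound was raised to $1/(\sqrt K+1)$ in \cite{MoS12,WanS12} and to $1/\sqrt{K+1}$ by Mo \cite{Mo15}. The last constant cannot be increased if all $K$-sparse signals are to be recovered \cite{Mo15,WenZL13}. Noise was incorporated in \cite{WenZWTM17}, and blocks in \cite{CheG17,WenZLLT19}.

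The most flexible of these results is the all-purpose condition of Wen, Zhou, Liu, Lai and Tang \cite[Theorem 1]{WenZLLT19}. Suppose that $f$ is nondecreasing, $0<f(t)\le t$, and
\begin{equation}\label{e:f}
\Big(\sum_{i\in T}\|\x[i]\|_2\Big)^2\le f(|T|)\,\|\x[T]\|_2^2
\qquad(\emptyset\ne T\subseteq\Omega).
\end{equation}
Their theorem says that BOMP, stopped when $\|\rr^k\|_2\le\epsilon$, returns $\Omega$ provided that
\begin{equation}\label{e:old}
\delta_{K+1}<\frac1{\sqrt{f(K)+1}},\qquad
\min_{i\in\Omega}\|\x[i]\|_2>\frac{2\epsilon}{1-\sqrt{f(K)+1}\,\delta_{K+1}}.
\end{equation}

For general block sparse signals one takes $f(t)=t$. In this case Li and Wen \cite[Theorem 1]{LiW19}, building on the analysis of OMP by Liu, Fang and Liu \cite{LiuFL17}, weakened the second inequality in \eqref{e:old} to
\begin{equation}\label{e:LW}
\min_{i\in\Omega}\|\x[i]\|_2>Z_K(\delta)\,\epsilon,\qquad
Z_K(\delta)=\frac1{\sqrt{1-\delta}}+\frac{\sqrt{1+\delta}}{1-\sqrt{K+1}\,\delta},
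\end{equation}
where $\delta=\delta_{K+1}$. This is the best such guarantee that we know. They also showed \cite[Theorem 2]{LiW19} that $Z_K(\delta)$ cannot be replaced by a number smaller than
\begin{equation}\label{e:LWnec}
\frac{1}{\sqrt{1-\delta^2}\,\big(\sqrt{1-\delta^2}-\sqrt K\delta\big)}.
\end{equation}
An earlier lower bound is \cite[Theorem 3]{WenZWTM17}. These upper and lower bounds do not meet.

Larger values of $\delta_{K+1}$ are allowed for signals whose blocks decay.

\begin{definition}[\cite{DavW10,WenZLLT19}]
Let $\alpha>1$. A signal is block $\alpha$-strongly-decaying if its block norms, arranged in nonincreasing order as $a_1,a_2,\dots$, satisfy $a_j\ge\alpha a_{j+1}$ for all $j$.
\end{definition}

After earlier work in \cite{DavW10,DinCG13,Xu15}, it was deduced in \cite{WenZLLT19} from \eqref{e:old} that all such block $K$-sparse signals are recovered from noise-free data if $\delta_{K+1}<\sqrt2/2$ and
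\begin{equation}\label{e:olddecay}
g_K(\alpha)<\delta_{K+1}^{-2}-1,\qquad
g_K(\alpha)=\frac{(\alpha^K-1)(\alpha+1)}{(\alpha^K+1)(\alpha-1)}.
\end{equation}
The sharpness argument given there for the condition on $\alpha$ concerns only the value $\delta_{K+1}=1/\sqrt{K+1}$. Condition \eqref{e:f} was later used for Gaussian matrices in \cite{WenZY20}. In the different framework of mutual coherence, tight decay conditions are due to Herzet, Dr\'emeau and Soussen \cite{HerDS16}, and tight guarantees for Gaussian noise to Amiraz, Krauthgamer and Nadler \cite{AmiKN19}.

This leaves the following question. Given $\x$ and a bound on $\delta_{K+1}$, exactly how much noise can BOMP tolerate? We answer it for all values of the parameters. Our contributions are as follows.

\begin{itemize}
\item Theorem~\ref{t:main} gives a condition on $(\x,\delta,\epsilon)$ that is necessary and sufficient for guaranteed support recovery. It is checked by solving at most $K$ one-variable maximization problems. Without noise it takes the closed form $\delta<1/\sqrt{\kappa^*(\x)+1}$, where $\kappa^*(\x)\le f(K)$ for every $f$ as in \eqref{e:f}; see Corollary~\ref{c:closed}.

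\item Theorem~\ref{t:general} gives the optimal replacement $C_K(\delta)$ for $Z_K(\delta)$, and shows that $C_K(\delta)<Z_K(\delta)$ for all $K\ge1$ and $0<\delta<1/\sqrt{K+1}$. If $\theta=\sqrt{K+1}\,\delta$ is fixed and $K\to\infty$, then the constant in \eqref{e:old} with $f(t)=t$, the constant $Z_K$ and the optimal constant $C_K$ tend respectively to
\[
\frac2{1-\theta},\qquad 1+\frac1{1-\theta},\qquad \max\Big\{2,\frac1{1-\theta}\Big\}.
\]

\item Theorem~\ref{t:decay} gives the optimal decay rate and shows that \eqref{e:olddecay} is not optimal for any $\delta\in(1/\sqrt{K+1},\sqrt2/2)$. For example, if $\delta=0.7$ and $K\ge2$, then \eqref{e:olddecay} forces $\alpha>48.9$, whereas the true threshold lies between $7$ and $7.08$. Partial recovery is characterized in the same way; see Corollary~\ref{c:partial}.
\end{itemize}

The arguments of \cite{Mo15,WenZWTM17,WenZLLT19} amount to testing the vector of correlations against the part of the signal that has not yet been found. We keep their induction over the iterations, but test against a soft-thresholded version of that part, and we estimate signal and noise together. A Householder reflection then turns the estimate into an equality for every signal. A separate concavity argument reduces the exponentially many possible sets of remaining blocks to at most $K$ of them.

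Section~\ref{s:pre} contains notation and elementary lemmas. The results are stated in Section~\ref{s:main} and proved in Section~\ref{s:proofs}. Section~\ref{s:con} lists some questions that remain.

\section{Preliminaries}\label{s:pre}

\emph{Notation.} Throughout, $d,K\ge1$, $L\ge K+1$, $0<\delta<1$ and $\epsilon\ge0$. We write $t_+=\max\{t,0\}$, $\|\z\|_{2,1}=\sum_i\|\z[i]\|_2$ and $\|\z\|_{2,\infty}=\max_i\|\z[i]\|_2$. For matrices, $\|\cdot\|_2$ is the spectral norm. The orthogonal projector onto the orthogonal complement of the range of $\A[S]$ is $\bP^\perp[S]$.

The signal $\x$ is nonzero and block $K$-sparse. We number its blocks so that
\[
\Omega=\{1,\dots,s\},\qquad \|\x[1]\|_2\ge\dots\ge\|\x[s]\|_2>0,\qquad s\le K.
\]
The sets $T_j=\{j,j+1,\dots,s\}$, $1\le j\le s$, are called the \emph{tails} of $\Omega$.

\begin{definition}\label{d:guar}
A pair $(\A,\bv)$, with any number $m$ of rows, is \emph{admissible} if $\delta_{K+1}\le\delta$ and $\|\bv\|_2\le\epsilon$. An outcome of BOMP is \emph{guaranteed} for $\x$ if it occurs for every admissible pair and every way of breaking ties in line 2 of Algorithm~\ref{a:BOMP}.
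\end{definition}

\subsection{A Measure of Effective Sparsity}

For a nonzero block vector $\z$ with block norms $a_i=\|\z[i]\|_2$, define
\begin{equation}\label{e:N}
N(\z)=\min_{t\ge0}\Big(t^2+\sum_i(a_i-t)_+^2\Big)^{1/2},\qquad
\kappa(\z)=\frac{\|\z\|_2^2}{N(\z)^2}-1.
\end{equation}
The expression in parentheses is differentiable and strictly convex in $t$. Its minimizer is therefore the unique solution $\tau$ of
\begin{equation}\label{e:tau}
\tau=\sum_i(a_i-\tau)_+,
\end{equation}
and $0<\tau<\max_ia_i$. If $a_1\ge a_2\ge\cdots$ and exactly $l$ of these numbers exceed $\tau$, then
\begin{equation}\label{e:Nclosed}
\tau=\frac{a_1+\dots+a_l}{l+1},\qquad
N(\z)^2=\sum_{i\le l}a_i^2-\frac1{l+1}\Big(\sum_{i\le l}a_i\Big)^2 .
\end{equation}
The function $N$ is continuous, positively homogeneous, and nondecreasing in each $a_i$. We call $\z$ \emph{flat} if all its nonzero blocks have the same norm.

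\begin{lemma}\label{l:N}
Let $\z$ have $k\ge1$ nonzero blocks.
\begin{enumerate}
\item[(i)] If $\z$ is flat with block norm $\mu$, then $N(\z)^2=\mu^2k/(k+1)$ and $\kappa(\z)=k$.
\item[(ii)] $1\le\kappa(\z)\le\|\z\|_{2,1}^2/\|\z\|_2^2\le k$. The middle inequality is strict unless $\z$ is flat.
\item[(iii)] $N(\z)^2\ge\|\z\|_{2,\infty}^2/2$, with equality if the largest block norm is at least twice each of the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_k>0$. Part (i) follows from \eqref{e:Nclosed}. For (iii), note that $t^2+(a_1-t)_+^2\ge a_1^2/2$, and take $t=a_1/2$ for the case of equality. The same choice of $t$ always gives $N(\z)^2\le a_1^2/2+\sum_{i\ge2}a_i^2/4\le\|\z\|_2^2/2$, so $\kappa(\z)\ge1$. Finally, by the Cauchy--Schwarz inequality,
\[
\|\z\|_2^2\le\sum_ia_i(a_i-\tau)_++\tau\sum_ia_i
\le\big(\|\z\|_2^2+\|\z\|_{2,1}^2\big)^{1/2}N(\z).
\]
This is the middle inequality in (ii). Equality requires $a_i\ge\tau$ for all $i\le k$ and $(a_i-\tau)/a_i$ to be independent of $i$. Since $\tau>0$, the vector $\z$ is then flat.
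\end{proof}

\subsection{Some Useful Lemmas}

For $\kappa>0$ and $\rho\ge0$, put
\begin{equation}\label{e:psi}
\sigma(\rho)=\sqrt{4\kappa+(2-\rho)^2},\quad
F(\rho)=\rho\big(2-\rho-\delta\sigma(\rho)\big),\quad
\psi_\delta(\kappa)=\Big(\max_{\rho\ge0}F(\rho)\Big)^{1/2}.
\end{equation}
The maximum exists and is nonnegative, because $F(0)=0$ and $F<0$ on $[2,\infty)$.

\begin{lemma}\label{l:psi}
Let $\eta_\kappa=1-\sqrt{\kappa+1}\,\delta$.
\begin{enumerate}
\item[(i)] The function $\psi_\delta$ is nonincreasing, and $\psi_\delta(\kappa)>0$ if and only if $\eta_\kappa>0$. In that case
\begin{equation}\label{e:psibd}
\eta_\kappa<\frac{\eta_\kappa}{\sqrt{1-(\sqrt{\kappa+1}-\sqrt\kappa)\delta}}
\le\psi_\delta(\kappa)\le\frac{\eta_\kappa}{\sqrt{1-\delta/\sqrt{\kappa+1}}}.
\end{equation}
If $\eta_\kappa\le0$, then $\rho=0$ is the only maximizer of $F$.
\item[(ii)] For $0<\kappa<\delta^{-2}-1$, $\log\psi_\delta(\kappa)$ is a concave function of $\log\kappa$.
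\end{enumerate}
\end{lemma}

\begin{proof}
(i) Monotonicity is clear from \eqref{e:psi}. The Cauchy--Schwarz inequality gives $\sqrt{\kappa+1}\,\sigma(\rho)\ge2\kappa+2-\rho$, whence
\[
F(\rho)\le2\eta_\kappa\rho-\big(1-\delta/\sqrt{\kappa+1}\big)\rho^2\qquad(\rho\ge0).
\]
This proves the upper bound and the assertions for $\eta_\kappa\le0$. On $[0,2]$ the convex function $\sigma$ lies below its chord, so
\[
F(\rho)\ge2\eta_\kappa\rho-b\rho^2,\qquad b=1-(\sqrt{\kappa+1}-\sqrt\kappa)\delta.
\]
If $\eta_\kappa>0$, we may take $\rho=\eta_\kappa/b\in(0,1)$, which gives the lower bound.

(ii) Write $\kappa=\exp(\xi)$. Then $\sigma$ is the Euclidean norm of the pair of nonnegative convex functions $2\exp(\xi/2)$ and $|2-\rho|$, so it is jointly convex in $(\rho,\xi)$. Hence $\log F=\log\rho+\log(2-\rho-\delta\sigma)$ is jointly concave on the convex set where both arguments are positive. Maximizing over $\rho$ preserves concavity.
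\end{proof}

The next fact is standard; see \cite[Lemma 3]{WenZLLT19}.

\begin{lemma}\label{l:proj}
Suppose that $\delta_{K+1}\le\delta$, and that $S$ and $U\ne\emptyset$ are disjoint with $|S|+|U|\le K+1$. Then $\B=\bP^\perp[S]\A[U]$ satisfies $\|\B^\top\B-\I\|_2\le\delta$.
\end{lemma}

\begin{proof}
We have $\|\B\bu\|_2^2\le\|\A[U]\bu\|_2^2\le(1+\delta)\|\bu\|_2^2$. Also $\B\bu=\A[U]\bu-\A[S]\w$ for some $\w$, so $\|\B\bu\|_2^2\ge(1-\delta)\|\bu\|_2^2$.
\end{proof}

\section{Main Results}\label{s:main}

\subsection{An All-Purpose Necessary and Sufficient Condition}

For a nonzero block vector $\z$, let
\begin{equation}\label{e:Phi}
\Phi_\delta(\z)=N(\z)\,\psi_\delta\big(\kappa(\z)\big).
\end{equation}
Our first lemma identifies $\Phi_\delta(\z)$ as the smallest noise level that can spoil one selection when $\z$ is the part of the signal still to be found. The extra block in the statement represents an incorrect index.

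\begin{lemma}\label{l:step}
Let $\z\in\R^{kd}$ be nonzero, and let $\bu\in\R^{(k+1)d}$ be $\z$ followed by a zero block. For a matrix $\B$ with $(k+1)d$ columns and a vector $\e$, put $\bc=\B^\top(\B\bu+\e)$ and consider the inequality
\begin{equation}\label{e:fail}
\|\bc[k+1]\|_2\ge\max_{1\le i\le k}\|\bc[i]\|_2 .
\end{equation}
\begin{enumerate}
\item[(a)] If $\|\B^\top\B-\I\|_2\le\delta$ and \eqref{e:fail} holds, then $\|\e\|_2\ge\Phi_\delta(\z)$.
\item[(b)] Let $\epsilon\ge\Phi_\delta(\z)$. There are a square matrix $\B$ with $\|\B^\top\B-\I\|_2=\delta$ and a vector $\e$ with $\|\e\|_2\le\epsilon$ such that \eqref{e:fail} holds and $\bc[k+1]\ne\0$. If $\epsilon>\Phi_\delta(\z)$ or $\delta>1/\sqrt{\kappa(\z)+1}$, then \eqref{e:fail} can be made strict.
\end{enumerate}
\end{lemma}

\begin{proof}
See Section~\ref{ss:step}.
\end{proof}

BOMP need not select the blocks in order of magnitude, so the remaining indices need not form a tail. The tails are nevertheless the worst case.

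\begin{lemma}\label{l:tail}
For every nonempty $T\subseteq\Omega$ there is a tail $T_j$ such that $|T_j|\ge|T|$ and $\Phi_\delta(\x[T_j])\le\Phi_\delta(\x[T])$.
\end{lemma}

\begin{proof}
See Section~\ref{ss:tail}.
\end{proof}

These two lemmas lead to our main theorem.

\begin{theorem}\label{t:main}
Let $\x$ have $s$ nonzero blocks, $1\le s\le K$, and put
\[
\epsilon_i^*=\min_{1\le j\le i}\Phi_\delta(\x[T_j]),\qquad1\le i\le s.
\]
\begin{enumerate}
\item[(a)] BOMP, run for $i$ iterations, is guaranteed to select $i$ distinct elements of $\Omega$ if and only if $\epsilon<\epsilon_i^*$.
\item[(b)] BOMP with the stopping criterion $\|\rr^k\|_2\le\epsilon$ is guaranteed to stop after exactly $s$ iterations with $S_s=\Omega$ if and only if
\begin{equation}\label{e:main}
\epsilon<\min\Big\{\epsilon_s^*,\ \frac{\sqrt{1-\delta}}2\,\min_{j\in\Omega}\|\x[j]\|_2\Big\}.
\end{equation}
\item[(c)] Under \eqref{e:main}, the output in (b) satisfies $\|\x-\hat\x\|_2\le\epsilon/\sqrt{1-\delta}$ for every admissible pair, with equality for some admissible pair.
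\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{ss:main}.
\end{proof}

\begin{remark}
The matrices used to prove necessity have $\delta_{K+1}=\delta$ exactly. Ties matter only on the boundary: if $\epsilon>\epsilon_i^*$, or if $\delta>1/\sqrt{\kappa(\x[T_j])+1}$ for some $j\le i$, then the example for (a) fails under every tie-breaking rule. Part (c) also shows that the error bound $\epsilon$ stated in the arXiv text of \cite[Theorem 1]{WenZLLT19} needs the factor $1/\sqrt{1-\delta}$.
\end{remark}

\begin{corollary}\label{c:closed}
Let $\kappa^*(\x)=\max_{1\le j\le s}\kappa(\x[T_j])$. For $\epsilon=0$, BOMP is guaranteed to recover $\x$ in $s$ iterations if and only if
\begin{equation}\label{e:noisefree}
\delta<\frac1{\sqrt{\kappa^*(\x)+1}}.
\end{equation}
For $\epsilon>0$, condition \eqref{e:main} is satisfied whenever \eqref{e:noisefree} holds and
\begin{equation}\label{e:simple}
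\min_{j\in\Omega}\|\x[j]\|_2>
\max\Big\{\frac2{\sqrt{1-\delta}},\ \frac{\sqrt2}{1-\sqrt{\kappa^*(\x)+1}\,\delta}\Big\}\,\epsilon .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{l:psi}(i), $\epsilon_s^*>0$ is equivalent to \eqref{e:noisefree}. In that case Lemma~\ref{l:N}(iii) and \eqref{e:psibd} give $\epsilon_s^*\ge\|\x[s]\|_2\big(1-\sqrt{\kappa^*(\x)+1}\,\delta\big)/\sqrt2$. Now apply Theorem~\ref{t:main}.
\end{proof}

If \eqref{e:f} holds, then Lemma~\ref{l:N}(ii) gives $\kappa^*(\x)\le f(K)$, with strict inequality unless $\kappa^*(\x)$ is attained at a flat tail. Moreover, $1-\sqrt{f(K)+1}\,\delta<\sqrt{1-\delta}$. So even the simplified conditions \eqref{e:noisefree} and \eqref{e:simple} are weaker than \eqref{e:old}.

\subsection{Recovery of General Block Sparse Signals}

Suppose now that only a lower bound on the nonzero block norms is known. For $\delta<1/\sqrt{K+1}$ and $1\le k\le K$, define
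\begin{equation}\label{e:C}
\Gamma_k(\delta)=\frac{\sqrt{1+1/k}}{\psi_\delta(k)},\qquad
C_K(\delta)=\max\Big\{\frac2{\sqrt{1-\delta}},\ \Gamma_1(\delta),\ \Gamma_K(\delta)\Big\}.
\end{equation}

\begin{theorem}\label{t:general}
Let $0<\delta<1/\sqrt{K+1}$ and $\mu>0$. BOMP with the stopping criterion $\|\rr^k\|_2\le\epsilon$ is guaranteed to return $\Omega$ in $|\Omega|$ iterations, for every block $K$-sparse $\x$ with $\min_{i\in\Omega}\|\x[i]\|_2\ge\mu$, if and only if
\[
\mu>C_K(\delta)\,\epsilon .
\]
If BOMP is instead run for $|\Omega|$ iterations, the same holds with $\max\{\Gamma_1(\delta),\Gamma_K(\delta)\}$ in place of $C_K(\delta)$. Furthermore,
\begin{equation}\label{e:Gbd}
\frac1{1-\sqrt{k+1}\,\delta}<\Gamma_k(\delta)<\frac{\sqrt{1+1/k}}{1-\sqrt{k+1}\,\delta}\qquad(1\le k\le K),
\end{equation}
and $C_K(\delta)<Z_K(\delta)$, where $Z_K$ is the constant in \eqref{e:LW}.
\end{theorem}

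\begin{proof}
See Section~\ref{ss:general}.
\end{proof}

The three terms of $C_K$ correspond to a premature stop, an error in the last iteration, and an error in the first iteration. The limit of $C_K$ stated in the introduction follows from \eqref{e:Gbd}. The table compares the constants for $K=10$, rounded to two decimals.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $\delta=0.04$ & $\delta=0.15$ & $\delta=0.25$\\
\hline
Sufficient: \eqref{e:old} with $f(t)=t$ \cite{WenZLLT19} & 2.31 & 3.98 & 11.71\\
Sufficient: \eqref{e:LW} \cite{LiW19} & 2.20 & 3.22 & 7.70\\
Necessary and sufficient: $C_{10}(\delta)$ & 2.04 & 2.17 & 5.91\\
Necessary: \eqref{e:LWnec} \cite{LiW19} & 1.15 & 1.97 & 5.81\\
\hline
\end{tabular}
\end{center}

\subsection{Recovery of Strongly-Decaying Block Sparse Signals}

For $\alpha\ge1$, let $\bgam_k(\alpha)=(\alpha^{k-1},\dots,\alpha,1)^\top$, regarded as a vector with blocks of size one, and put
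\[
\kappa_K(\alpha)=\kappa\big(\bgam_K(\alpha)\big).
\]
This function can be read off from \eqref{e:Nclosed}. It takes over the role of $g_K$ in \eqref{e:olddecay}.

\begin{lemma}\label{l:decay}
Let $K\ge2$ and $\alpha>1$.
\begin{enumerate}
\item[(i)] Every block $\alpha$-strongly-decaying $\z\ne\0$ with at most $K$ nonzero blocks satisfies $\kappa(\z)\le\kappa_K(\alpha)$.
\item[(ii)] We have $\kappa_K(\alpha)<g_K(\alpha)$ and
\[
\kappa_K(\alpha)+1\le\frac{2(1-\alpha^{-2K})}{1-\alpha^{-2}},\qquad\text{with equality if }\alpha\ge2 .
\]
\item[(iii)] The function $\kappa_K$ is a strictly decreasing bijection from $(1,\infty)$ onto $(1,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Section~\ref{ss:ldecay}.
\end{proof}

\begin{theorem}\label{t:decay}
Let $K\ge2$ and $\alpha>1$.
\begin{enumerate}
\item[(a)] For $\epsilon=0$, BOMP is guaranteed to recover every block $\alpha$-strongly-decaying $K$-sparse signal in $|\Omega|$ iterations if and only if
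\begin{equation}\label{e:decay}
\delta<\frac1{\sqrt{\kappa_K(\alpha)+1}}.
\end{equation}
When $1/\sqrt{K+1}<\delta<\sqrt2/2$, this says that $\alpha>\alpha_K^*(\delta):=\kappa_K^{-1}(\delta^{-2}-1)$, and
\begin{equation}\label{e:alphastar}
\alpha_K^*(\delta)<\min\Big\{g_K^{-1}(\delta^{-2}-1),\ \frac1{\sqrt{1-2\delta^2}}\Big\}.
\end{equation}
\item[(b)] Let $\mu>0$. BOMP with the stopping criterion $\|\rr^k\|_2\le\epsilon$ is guaranteed to return $\Omega$ in $|\Omega|$ iterations, for every such signal with $\min_{i\in\Omega}\|\x[i]\|_2\ge\mu$, if and only if
\[
\epsilon<\mu\min\Big\{\frac{\sqrt{1-\delta}}2,\ \min_{1\le k\le K}\Phi_\delta\big(\bgam_k(\alpha)\big)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{ss:tdecay}.
\end{proof}

For $\delta=0.7$, Lemma~\ref{l:decay}(ii) gives $\alpha_2^*=7$. Lemma~\ref{l:decay}(i) and \eqref{e:alphastar} then give $7\le\alpha_K^*<\sqrt{50}$ for all $K\ge2$. On the other hand, $g_K\ge g_2$, so \eqref{e:olddecay} implies $\alpha+1/\alpha>49$. This is the example from the introduction.

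\subsection{Partial Recovery of Block Sparse Signals}

Theorem~\ref{t:main}(a) settles partial recovery at every noise level. We record its noise-free form, together with a test that uses only ratios of consecutive blocks. For $\delta<\sqrt2/2$ and $l\ge0$, let
\[
\beta_l=\delta\sqrt{\frac{2l}{1-2\delta^2}} .
\]

\begin{corollary}\label{c:partial}
Let $\epsilon=0$, $\delta<\sqrt2/2$ and $1\le i\le s$. The first $i$ iterations of BOMP are guaranteed to select $i$ distinct elements of $\Omega$ if and only if $\kappa(\x[T_j])<\delta^{-2}-1$ for $1\le j\le i$. In particular, it suffices that
\begin{equation}\label{e:partial}
\|\x[j]\|_2>\beta_{K-j}\|\x[j+1]\|_2,\qquad1\le j\le i.
\end{equation}
If $\beta_{K-i}\ge2$, then \eqref{e:partial} is no longer sufficient when equality is allowed for $j=i$.
\end{corollary}

\begin{proof}
See Section~\ref{ss:partial}.
\end{proof}

With $\nu=\delta^{-2}-1$, the corresponding ratio in \cite{WenZLLT19} is
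\[
h_l(\nu)=\frac{l+\sqrt{l^2\nu+(\nu-\nu^2)l}}{\nu-1}\ge\frac{\beta_l^2}{2}\qquad(1<\nu\le l+1).
\]
For fixed $\delta$ it grows linearly in $l$, while $\beta_l$ grows like $\sqrt l$. A ratio of order $\sqrt K$ already appears in \cite[Theorem 4.1]{DavW10}, for $d=1$ and $\delta<1/3$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:step}}\label{ss:step}

Write $\z[i]=a_i\h_i$ with $a_i\ge0$ and unit vectors $\h_i\in\R^d$. Let $N=N(\z)$ and $\kappa=\kappa(\z)$, and let $\tau$ solve \eqref{e:tau}. Given a unit vector $\h\in\R^d$, split $\bu=\w+\g$, where
\begin{align*}
\w[i]&=(a_i-\tau)_+\h_i\quad(i\le k), & \w[k+1]&=-\tau\h,\\
\g[i]&=\min\{a_i,\tau\}\h_i\quad(i\le k), & \g[k+1]&=\tau\h .
\end{align*}
This is Moreau's decomposition \cite{Mor62} of $\bu$ for the cone $\{\bc:\max_{i\le k}\|\bc[i]\|_2\le\h^\top\bc[k+1]\}$, but we need only the following identities. By \eqref{e:tau},
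\[
\w^\top\g=\tau\sum_{i\le k}(a_i-\tau)_+-\tau^2=0 .
\]
Since $\|\w\|_2=N$, it follows that $\|\g\|_2^2=\|\z\|_2^2-N^2=\kappa N^2$.

Let $\rho\ge0$ be a maximizer of $F$ in \eqref{e:psi}, write $\sigma=\sigma(\rho)$, and set
\[
\q=2\bu-\rho\w=2\g+(2-\rho)\w .
\]
Then
\begin{equation}\label{e:q}
\|\q\|_2=\sigma N,\qquad\w^\top\q=(2-\rho)N^2,\qquad N^2F(\rho)=\Phi_\delta(\z)^2 .
\end{equation}

\emph{Proof of (a).} Choose $\h$ with $\h^\top\bc[k+1]=\|\bc[k+1]\|_2$. By \eqref{e:tau} and \eqref{e:fail},
\[
\w^\top\bc\le\sum_{i\le k}(a_i-\tau)_+\|\bc[i]\|_2-\tau\|\bc[k+1]\|_2\le0 .
\]
By the definition of $\bc$, this means that $-(\B\w)^\top\e\ge(\B\w)^\top\B\bu$. Expanding $\|\e+\rho\B\w\|_2^2\ge0$, we obtain
\begin{align*}
\|\e\|_2^2&\ge2\rho(\B\w)^\top\B\bu-\rho^2\|\B\w\|_2^2
=\rho\,\w^\top\B^\top\B\q\\
&\ge\rho\big(\w^\top\q-\delta\|\w\|_2\|\q\|_2\big)
=N^2F(\rho)=\Phi_\delta(\z)^2,
\end{align*}
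where the second line uses $\|\B^\top\B-\I\|_2\le\delta$ and \eqref{e:q}.

\emph{Proof of (b).} Take any unit vector $\h$. The vectors $\sigma\w$ and $\q$ have the same norm by \eqref{e:q}. They are distinct, because $\g$ is nonzero and orthogonal to $\w$. Let $\bH$ be the Householder reflection that exchanges them. It is symmetric and orthogonal, with
\[
\bH\w=\q/\sigma,\qquad\bH\q=\sigma\w .
\]
Define
\[
\B=(\I-\delta\bH)^{1/2},\qquad\e=-\rho\B\w .
\]
Then $\B$ is symmetric positive definite and $\|\B^\top\B-\I\|_2=\delta$.

Differentiation gives
\[
F'(\rho)=2-2\rho-\delta\sigma+\frac{\delta\rho(2-\rho)}\sigma .
\]
Since $\rho$ maximizes $F$ on $[0,\infty)$, we have $F'(\rho)\le0$ and $\rho F'(\rho)=0$. Therefore
\[
\|\e\|_2^2=\rho^2N^2\Big(1-\frac{\delta(2-\rho)}\sigma\Big)
=N^2\big(F(\rho)-\rho F'(\rho)\big)=\Phi_\delta(\z)^2\le\epsilon^2 .
\]
Next, $\bu-\rho\w=\g+(1-\rho)\w=(\q-\rho\w)/2$, so
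\begin{align*}
\bc=(\I-\delta\bH)(\bu-\rho\w)
&=\g+(1-\rho)\w-\frac\delta2\Big(\sigma\w-\frac\rho\sigma\q\Big)\\
&=\Big(1+\frac{\delta\rho}\sigma\Big)\g+\frac{F'(\rho)}2\,\w .
\end{align*}
Write this as $\bc=\lambda\g-\theta\w$, where $\lambda\ge1$ and $\theta\ge0$. Both $\min\{a_i,\tau\}$ and $(a_i-\tau)_+$ lie in $[0,\tau]$, the latter by \eqref{e:tau}. Hence
\[
\bc[k+1]=(\lambda+\theta)\tau\h,\qquad
\|\bc[i]\|_2=\big|\lambda\min\{a_i,\tau\}-\theta(a_i-\tau)_+\big|\le\max\{\lambda,\theta\}\,\tau
\]
for $i\le k$. This proves \eqref{e:fail} and $\bc[k+1]\ne\0$.

If $\delta>1/\sqrt{\kappa+1}$, then $\rho=0$ by Lemma~\ref{l:psi}(i). Thus $\theta=\sqrt{\kappa+1}\,\delta-1>0$, and \eqref{e:fail} is strict. If $\epsilon>\Phi_\delta(\z)$, add $t\B^{-1}(\0^\top,\h^\top)^\top$ to $\e$, with $t>0$ so small that $\|\e\|_2\le\epsilon$ still holds. This adds $t\h$ to $\bc[k+1]$ and leaves the other blocks unchanged, so \eqref{e:fail} is again strict. \qed

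\subsection{Proof of Lemma~\ref{l:tail}}\label{ss:tail}

We first replace $T$ by a tail together with a fraction of one more block. We then show that the fraction can be rounded to $0$ or $1$.

Let $a_i=\|\x[i]\|_2$, and let $j$ be the smallest index with $\|\x[T_j]\|_2\le\|\x[T]\|_2$. The tail of cardinality $|T|$ satisfies this inequality, so $j$ exists and $|T_j|\ge|T|$. If $j=1$, then $T=\Omega=T_1$ and we are done. Otherwise put $b=a_{j-1}$. For some $\omega_0\in[0,1)$,
\begin{equation}\label{e:mass}
\|\x[T]\|_2^2=\|\x[T_j]\|_2^2+\omega_0b^2 .
\end{equation}
For $0\le\omega\le1$, define
\begin{align*}
X(\omega)&=\min_{t\ge0}\Big\{t^2+\sum_{i\in T_j}(a_i-t)_+^2+\omega(b-t)_+^2\Big\},\\
Y(\omega)&=\|\x[T_j]\|_2^2+\omega b^2-X(\omega),\qquad
\Psi(\omega)=\sqrt{X(\omega)}\;\psi_\delta\Big(\frac{Y(\omega)}{X(\omega)}\Big).
\end{align*}
Both $X$ and $Y$ are positive, since the minimum is attained only at a positive $t$. We have $\Psi(0)=\Phi_\delta(\x[T_j])$ and $\Psi(1)=\Phi_\delta(\x[T_{j-1}])$. It is therefore enough to prove
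\begin{equation}\label{e:goal}
\min\{\Psi(0),\Psi(1)\}\le\Psi(\omega_0)\le\Phi_\delta(\x[T]).
\end{equation}

\emph{Step 1: the right inequality in \eqref{e:goal}.} Let $\chi_i$ be the indicator of $i\in T$. Let $\pi_i$ be $0$ for $i<j-1$, $\omega_0$ for $i=j-1$, and $1$ for $i\ge j$. Fix $t\ge0$. The numbers $\zeta_i=(1-t/a_i)_+^2$ are nonincreasing in $i$, so
\[
(\chi_i-\pi_i)(\zeta_i-\zeta_{j-1})\ge0\qquad(i\in\Omega).
\]
Multiply by $a_i^2$ and sum. Since $\sum_i(\chi_i-\pi_i)a_i^2=0$ by \eqref{e:mass}, we get
\[
\sum_{i\in T}(a_i-t)_+^2\ge\sum_{i\in\Omega}\pi_i(a_i-t)_+^2 .
\]
Thus $X(\omega_0)\le N(\x[T])^2$. By \eqref{e:mass} this also gives $Y(\omega_0)/X(\omega_0)\ge\kappa(\x[T])$. The claim follows because $\psi_\delta$ is nonincreasing.

\emph{Step 2: $\log X$ is a concave function of $\log Y$.} The minimizer $\tau=\tau(\omega)$ in the definition of $X$ lies in $(0,b)$ and satisfies
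\begin{equation}\label{e:tauw}
\tau=\sum_{i\in T_j}(a_i-\tau)_++\omega(b-\tau).
\end{equation}
Solving \eqref{e:tauw} for $\omega$ shows that $\tau$ is continuous and strictly increasing in $\omega$. So $[0,1]$ splits into finitely many intervals, in the interior of each of which the number $l$ of indices $i\in T_j$ with $a_i>\tau$ is constant. There, with $D=1+l+\omega$,
\[
\tau'=\frac{b-\tau}D,\qquad X'=(b-\tau)^2,\qquad Y'=b^2-X'=\tau(2b-\tau).
\]
The last two expressions are continuous and positive on $[0,1]$. Hence $X$ and $Y$ are strictly increasing $C^1$ functions, and
\[
R=\frac{\mathrm{d}\log X}{\mathrm{d}\log Y}=\frac{X'Y}{Y'X}
\]
is continuous. It remains to show that $R$ is nonincreasing on each of the intervals. From $X''/X'=-2/D$ and $Y''=2(b-\tau)^2/D$ we find
\begin{equation}\label{e:R}
D\,(\log R)'=-\frac{2b^2}{\tau(2b-\tau)}+\frac{D\tau(2b-\tau)}{Y}-\frac{D(b-\tau)^2}{X}.
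\end{equation}

Square the identity $a=\min\{a,\tau\}+(a-\tau)_+$ for $a=a_i$ and for $a=b$, and use \eqref{e:tauw}. This gives
\[
Y=\tau^2+\sum_{i\in T_j}\min\{a_i,\tau\}^2+\omega\tau^2\ge D\tau^2 .
\]
Since $a_i\le b$ for $i\in T_j$, equation \eqref{e:tauw} also gives
\[
X\le\tau^2+(b-\tau)\tau=b\tau,\qquad\tau\le(l+\omega)(b-\tau).
\]
The second of these inequalities says that $D(b-\tau)\ge b$. Inserting these bounds and $2b-\tau\le2b$ into \eqref{e:R}, we obtain
\[
D\,(\log R)'\le-\frac b\tau+\frac{2b-\tau}\tau-\frac{b-\tau}\tau=0 .
\]

\emph{Step 3: the left inequality in \eqref{e:goal}.} By Step 2, for each real $p$ the function $\log X-p\log Y$ attains its minimum over $\omega\in[0,1]$ at an endpoint. Let $\kappa_0=Y(\omega_0)/X(\omega_0)$.

If $\psi_\delta(\kappa_0)=0$, take $p=1$. At one endpoint we have $Y/X\ge\kappa_0$, so $\Psi$ vanishes there.

If $\psi_\delta(\kappa_0)>0$, Lemma~\ref{l:psi} provides a supporting line of nonpositive slope for $\log\psi_\delta$, as a function of $\log\kappa$, at $\kappa_0$. In other words, there is $\lambda\ge0$ with
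\[
\psi_\delta(\kappa)^2\le\psi_\delta(\kappa_0)^2(\kappa_0/\kappa)^\lambda\qquad(\kappa>0);
\]
the inequality is trivial where $\psi_\delta$ vanishes. Consequently
\[
\Psi(\omega)^2\le\psi_\delta(\kappa_0)^2\kappa_0^\lambda\,X(\omega)^{1+\lambda}Y(\omega)^{-\lambda},
\]
with equality at $\omega_0$. Taking $p=\lambda/(1+\lambda)$ shows that the right-hand side is smallest at an endpoint. At that endpoint $\Psi\le\Psi(\omega_0)$. \qed

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

\emph{Sufficiency in (a).} Let $\epsilon<\epsilon_i^*$ and let $(\A,\bv)$ be admissible. Suppose that $S_k\subseteq\Omega$ and $|S_k|=k$ for some $0\le k<i$; this is true for $k=0$. Put $T=\Omega\setminus S_k$. Then $|T|\ge s-i+1$, so the tail $T_j$ supplied by Lemma~\ref{l:tail} has $j\le i$. Hence $\Phi_\delta(\x[T])\ge\epsilon_i^*>\epsilon$.

Fix $\ell\notin\Omega$; such an index exists because $L>K$. Set
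\[
\z=\x[T],\qquad\B=\bP^\perp[S_k]\big[\A[T],\ \A[\ell]\big],\qquad\e=\bP^\perp[S_k]\bv .
\]
In the notation of Lemma~\ref{l:step}, $\rr^k=\bP^\perp[S_k]\y=\B\bu+\e$, and the blocks of $\bc$ are the vectors $\A[p]^\top\rr^k$ with $p\in T\cup\{\ell\}$. By Lemma~\ref{l:proj}, $\|\B^\top\B-\I\|_2\le\delta$. As $\|\e\|_2\le\epsilon<\Phi_\delta(\z)$, Lemma~\ref{l:step}(a) gives
\[
\|\A[\ell]^\top\rr^k\|_2<\max_{p\in T}\|\A[p]^\top\rr^k\|_2 .
\]
This holds for every $\ell\notin\Omega$. The right-hand side is positive, and $\A[S_k]^\top\rr^k=\0$. Therefore $\ell_{k+1}\in T$, which completes the induction.

\emph{Necessity in (a).} Suppose that $\epsilon\ge\Phi_\delta(\x[T_j])$ for some $j\le i$. Take $\B$ and $\e$ from Lemma~\ref{l:step}(b) with $\z=\x[T_j]$. Let $U=T_j\cup\{s+1\}$, and define
\begin{equation}\label{e:example}
\A=\begin{bmatrix}\I_{(j-1)d}&&\\&\B&\\&&\I_{(L-s-1)d}\end{bmatrix},\qquad
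\bv=\begin{bmatrix}\0\\ \e\\ \0\end{bmatrix}.
\end{equation}
This pair is admissible, and $\delta_{K+1}=\delta$ because $|U|\le K+1$.

Until an index of $U$ is selected, the part of the residual in $U$ equals $\B\bu+\e$, and the correlations on $U$ are the blocks of $\bc$. In particular, block $s+1$ has nonzero correlation. The blocks already selected and the blocks beyond $s+1$ have zero correlation. Each iteration up to that point therefore selects either a new index in $\{1,\dots,j-1\}$ or an index in $U$. So in one of the first $j$ iterations the maximum is attained in $U$. By \eqref{e:fail} it is then attained at $s+1\notin\Omega$, and BOMP may select this index. If \eqref{e:fail} is strict, the first index selected from $U$ must be $s+1$.

The example need not be square. The last identity matrix in \eqref{e:example} can be replaced by any matrix whose block-RIC of order $K+1$ is at most $\delta$, with no change in the argument.

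\emph{Proof of (b).} Assume \eqref{e:main}. By (a), each of the first $s$ iterations that is carried out selects a new element of $\Omega$. For $0\le k<s$, Lemma~\ref{l:proj} gives
\[
\|\rr^k\|_2\ge\sqrt{1-\delta}\,\|\x[\Omega\setminus S_k]\|_2-\epsilon
\ge\sqrt{1-\delta}\,\|\x[s]\|_2-\epsilon>\epsilon .
\]
Also $\|\rr^s\|_2=\|\bP^\perp[\Omega]\bv\|_2\le\epsilon$. Thus the algorithm stops after exactly $s$ iterations.

Conversely, if $\epsilon\ge\epsilon_s^*$, then on the example \eqref{e:example} some run either stops before iteration $s$ or selects the index $s+1$. If $\epsilon\ge\sqrt{1-\delta}\,\|\x[s]\|_2/2$, take $\A=\sqrt{1-\delta}\,\I$, and let the only nonzero block of $\bv$ be $\bv[s]=-\sqrt{1-\delta}\,\x[s]/2$. Block $s$ of $\y$ has norm at most $\epsilon$, and it is strictly smaller than the blocks $1,\dots,s-1$. These blocks are selected first, after which the residual has norm at most $\epsilon$. So BOMP stops without selecting $s$.

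\emph{Proof of (c).} Since $S_s=\Omega$,
\[
\hat\x[\Omega]-\x[\Omega]=\big(\A[\Omega]^\top\A[\Omega]\big)^{-1}\A[\Omega]^\top\bv .
\]
The singular values of $\A[\Omega]$ are at least $\sqrt{1-\delta}$, which gives the bound. Equality holds for $\A=\sqrt{1-\delta}\,\I$ and $\bv=\epsilon\x/\|\x\|_2$. \qed

\subsection{Proof of Theorem~\ref{t:general}}\label{ss:general}

Let $\z$ have $k\le K$ blocks, each of norm at least $\mu$. Lemma~\ref{l:N} and the monotonicity of $N$ give $N(\z)\ge\mu\sqrt{k/(k+1)}$ and $\kappa(\z)\le k$. Hence $\Phi_\delta(\z)\ge\mu/\Gamma_k$, with equality if all blocks have norm $\mu$. It follows that every signal in the class satisfies
\[
\epsilon_s^*\ge\frac{\mu}{\max_{1\le k\le K}\Gamma_k},
\]
with equality for a flat signal with $K$ blocks of norm $\mu$. With $\xi=\log k$,
\[
\log\Gamma_k=\tfrac12\log\big(1+\exp(-\xi)\big)-\log\psi_\delta\big(\exp(\xi)\big)
\]
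is convex in $\xi$ by Lemma~\ref{l:psi}(ii). So $\max_{k\le K}\Gamma_k=\max\{\Gamma_1,\Gamma_K\}$. Both equivalences now follow from Theorem~\ref{t:main}.

The bounds \eqref{e:Gbd} follow from \eqref{e:psibd}, because $1-\delta/\sqrt{k+1}>k/(k+1)$.

It remains to prove $C_K<Z_K$. Recall that $\eta_k=1-\sqrt{k+1}\,\delta$. Since $\eta_K<\sqrt{1-\delta^2}$, we have $Z_K>2/\sqrt{1-\delta}$. For $k\le K$ we have $Z_K>1+\sqrt{1+\delta}/\eta_k$, so it suffices to show that
\begin{equation}\label{e:compare}
\eta_k\Gamma_k\le1-\sqrt{k+1}\,\delta+\sqrt{1+\delta}\qquad\big(0<\delta<1/\sqrt{k+1}\big).
\end{equation}
The right-hand side decreases with $\delta$. For $k\ge2$ it is therefore at least
\[
\sqrt{1+1/\sqrt{k+1}}\ge\sqrt{1+1/k},
\]
and \eqref{e:compare} follows from \eqref{e:Gbd}. For $k=1$, \eqref{e:psibd} gives
\[
\eta_1\Gamma_1\le\sqrt{2-2(\sqrt2-1)\delta}.
\]
If $\delta\le0.55$, the right-hand side of \eqref{e:compare} exceeds $1.46>\sqrt2$. If $\delta\ge0.55$, then $(2\sqrt2-1)\delta\ge1$, so $\eta_1\Gamma_1\le\sqrt{1+\delta}$. In both cases \eqref{e:compare} holds. \qed

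\subsection{Proof of Lemma~\ref{l:decay}}\label{ss:ldecay}

(i) Let $a_1\ge\dots\ge a_K\ge0$ be the nonzero block norms of $\z$, padded with zeros, and put $p_i=a_i^2/\|\z\|_2^2$. By homogeneity,
\begin{equation}\label{e:schur}
\frac1{\kappa(\z)+1}=\min_{t\ge0}\Big\{t^2+\sum_{i=1}^K(\sqrt{p_i}-t)_+^2\Big\}.
\end{equation}
Define $p_i^*$ in the same way from $\bgam_K(\alpha)$. The decay assumption says that $p_i/p_i^*$ is nonincreasing. Both sequences sum to one, so $\sum_{i\le l}p_i\ge\sum_{i\le l}p_i^*$ for every $l$. As both are nonincreasing, $(p_i)$ majorizes $(p_i^*)$.

For fixed $t\ge0$, the function $\varphi(p)=(\sqrt p-t)_+^2$ is convex on $[0,\infty)$, because its derivative $(1-t/\sqrt p)_+$ is nondecreasing. The Hardy--Littlewood--P\'olya (Karamata) inequality \cite{MarOA11} states that majorization implies $\sum_i\varphi(p_i)\ge\sum_i\varphi(p_i^*)$ for convex $\varphi$. Now (i) follows from \eqref{e:schur}.

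(ii) Summing geometric series gives $g_K(\alpha)=\|\bgam_K(\alpha)\|_1^2/\|\bgam_K(\alpha)\|_2^2$. The vector $\bgam_K(\alpha)$ is not flat, so the first claim is Lemma~\ref{l:N}(ii). The second is Lemma~\ref{l:N}(iii).

(iii) The function $\kappa_K$ is continuous and $\kappa_K(1)=K$. By (ii) it tends to $1$ at infinity. It is nonincreasing by (i), since $\bgam_K(\alpha')$ is $\alpha$-strongly-decaying for $\alpha'\ge\alpha$. By \eqref{e:Nclosed}, at each $\alpha$ the number $\kappa_K(\alpha)+1$ agrees with one of the $K$ rational functions
\[
\frac{\sum_{i=0}^{K-1}\alpha^{-2i}}{\sum_{i=0}^{l-1}\alpha^{-2i}-\frac1{l+1}\big(\sum_{i=0}^{l-1}\alpha^{-i}\big)^2},\qquad1\le l\le K .
\]
The $l$th of these equals $K(l+1)/l$ at $\alpha=1$ and tends to $(l+1)/l$ at infinity, so none of them is constant. Thus $\kappa_K$ takes each value only finitely often, and it is strictly decreasing. \qed

\subsection{Proof of Theorem~\ref{t:decay}}\label{ss:tdecay}

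(a) Every tail of a block $\alpha$-strongly-decaying signal is again block $\alpha$-strongly-decaying. By Lemma~\ref{l:decay}(i), $\kappa^*(\x)\le\kappa_K(\alpha)$ throughout the class, with equality when the nonzero block norms are the entries of $\bgam_K(\alpha)$. So the criterion \eqref{e:decay} follows from Corollary~\ref{c:closed}. Its reformulation follows from Lemma~\ref{l:decay}(iii).

At $\alpha=\alpha_K^*(\delta)$, Lemma~\ref{l:decay}(ii) gives
\[
\delta^{-2}-1<g_K(\alpha),\qquad\delta^{-2}<\frac2{1-\alpha^{-2}} .
\]
The function $g_K$ decreases strictly from $K$ to $1$ on $(1,\infty)$ \cite[Lemma 5]{WenZLLT19}, so these two inequalities yield \eqref{e:alphastar}.

(b) Let $\z$ be a tail, with $k$ blocks, of a signal in the class. Its block norms dominate the entries of $\mu\bgam_k(\alpha)$, so $N(\z)\ge\mu N(\bgam_k(\alpha))$. Also $\kappa(\z)\le\kappa(\bgam_k(\alpha))$; this is Lemma~\ref{l:decay}(i) for $k\ge2$ and is trivial for $k=1$. Hence
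\[
\Phi_\delta(\z)\ge\mu\,\Phi_\delta\big(\bgam_k(\alpha)\big).
\]
Equality holds for all $k\le K$ at once when the nonzero block norms of $\x$ are the entries of $\mu\bgam_K(\alpha)$. The smallest nonzero block of that signal has norm $\mu$. The assertion follows from Theorem~\ref{t:main}(b). \qed

\subsection{Proof of Corollary~\ref{c:partial}}\label{ss:partial}

The equivalence is Theorem~\ref{t:main}(a) combined with Lemma~\ref{l:psi}(i). Let $a_j=\|\x[j]\|_2$. If \eqref{e:partial} holds, then for $j\le i$ Lemma~\ref{l:N}(iii) gives
\[
\kappa(\x[T_j])+1\le2+\frac{2(K-j)a_{j+1}^2}{a_j^2}<2+\frac{1-2\delta^2}{\delta^2}=\delta^{-2}.
\]
Now suppose that $\beta_{K-i}\ge2$. Take $s=K$, $a_{i+1}=\dots=a_K=1$ and $a_i=\beta_{K-i}$. Choose $a_1\ge\dots\ge a_{i-1}\ge a_i$ so that \eqref{e:partial} holds for $j<i$. The equality case of Lemma~\ref{l:N}(iii) applies to $\x[T_i]$, and so
\[
\kappa(\x[T_i])+1=2+\frac{2(K-i)}{\beta_{K-i}^2}=\delta^{-2}.
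\]
By the equivalence, BOMP may make an error within the first $i$ iterations. \qed

\section{Conclusions and Future Work}\label{s:con}

For each block sparse signal, we have found exactly which bounds on $\delta_{K+1}$ and $\|\bv\|_2$ guarantee that BOMP selects only correct blocks. Minimizing over classes of signals gave the optimal condition on the smallest block and the optimal decay rate, and stopping the analysis early gave the exact condition for partial recovery.

Optimality is meant in the worst-case sense of Definition~\ref{d:guar}. A particular matrix may perform better, and further assumptions may lead to weaker conditions. We mention three directions that are not covered here.

\begin{enumerate}
\item The extremal matrices of Lemma~\ref{l:step} do not in general have orthonormal blocks. What is the analogue of $\Phi_\delta$ under the constraint $\A[i]^\top\A[i]=\I$? For the related orthogonal least squares algorithm with unit-norm columns, the optimal noise-free uniform constant was found in \cite{KimWS21}.

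\item Our proof uses the Euclidean geometry of the noise constraint. The exact threshold for noise with $\|\A^\top\bv\|_{2,\infty}\le\epsilon$, studied for $d=1$ in \cite{WenZWTM17}, calls for a different argument.

\item With more than $K$ iterations, OMP can recover a signal in spite of incorrect selections \cite{Zha11}. We do not know an exact signal-dependent criterion in that regime.
\end{enumerate}

\end{document}
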